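\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\eps}{^{\varepsilon}}
\newcommand{\init}{\vert_{t=0}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ip}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Afree}{\mathbf{A}_{\mathrm{free}}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\curl}{\nabla \times}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
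\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{On the Dirac-Maxwell system in the charge class\\ and its nonrelativistic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Dirac-Maxwell system on $\R^{1+3}$ for spinors which are only square integrable. This is the regularity of the conserved charge, and it is critical for scaling. We prove that the nonrelativistic limit $c \to \infty$ holds in this class: if the initial spinors converge in $L^2$ and the initial magnetic potentials do not grow too fast, then the solutions converge in $C([0,T];L^2)$, for every $T$, to the solution of a Schr\"odinger-Poisson system. No bound on any derivative of the spinor is assumed.

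The theorem applies to strong solutions, to weak solutions, and to generalized solutions which we construct globally in time for all data of finite charge. The latter satisfy the equations up to errors controlled by the charge lost to infinite frequency. They coincide with the smooth solution as long as one exists, and the loss vanishes as $c \to \infty$. For electrons we also justify the first post-Newtonian correction, a self-consistent Breit-Pauli equation, with error $O(c^{-3})$.

The main tool is a gauge in which conservation of charge alone bounds the potentials in $L^2\loc$.
\end{abstract}

\section{Introduction}

The subject of this paper is the Dirac-Maxwell (abbr.\ \emph{DM}) system with data of finite charge, and its behavior when the speed of light $c$ is large. We use the scaling of Bechouche, Mauser and Selberg \cite{BMS}, with $\varepsilon \simeq 1/c$ and $0 < \varepsilon \le 1$. In the Coulomb gauge the system reads
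\begin{subequations}\label{DM}
\begin{gather}
  \label{Dirac}
  i\partial_t \psi = \Ham \psi + (\phi - \alpha \cdot \A)\psi,
  \qquad \Ham = -i\varepsilon^{-1}\alpha\cdot\nabla + \varepsilon^{-2}\gamma^0,
  \\
  \label{Maxwell}
  -\Delta \phi = \rho, \qquad \square_\varepsilon \A = \Proj \bj .
\end{gather}
\end{subequations}
Here $\psi(t,x) \in \C^4$ is the spinor, $\phi$ and $\A$ are the electric and magnetic potentials, $\square_\varepsilon = \varepsilon^2\partial_t^2 - \Delta$, and $\Proj$ projects onto divergence free fields. In terms of the Pauli matrices $\sigma^k$,
$$
  \gamma^0 = \begin{pmatrix} I & 0 \\ 0 & -I \end{pmatrix},
  \qquad
  \alpha^k = \begin{pmatrix} 0 & \sigma^k \\ \sigma^k & 0 \end{pmatrix}.
$$
The sources are
\begin{equation}\label{Current}
  (\rho,\bj) = J[\psi] := \bigl( \abs{\psi}^2, \ip{\alpha\psi}{\psi}_{\C^4} \bigr),
  \qquad \text{and they satisfy} \quad \abs{\bj} \le \rho.
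\end{equation}
In the notation of \cite{BMS}, $\phi = -A_0$ and $\bj = \varepsilon\J$. We prescribe data
\begin{equation}\label{Data}
  \psi\init = \psi_0 \in L^2,
  \qquad
  (\A,\partial_t\A)\init = (\ba_0,\ba_1) \in \Proj\dot H^{\nu} \times \Proj\dot H^{\nu-1},
\end{equation}
where $0 \le \nu \le 1$ is fixed. The choice $\nu = 1/2$ gives the scale invariant space. We write
$$
  Q = \norm{\psi_0}_{L^2}^2,
  \qquad
  \norm{(\ba_0,\ba_1)}_\nu = \norm{\ba_0}_{\dot H^\nu} + \varepsilon\norm{\ba_1}_{\dot H^{\nu-1}},
$$
and denote by $\Afree$ the solution of $\square_\varepsilon \Afree = 0$ with data $(\ba_0,\ba_1)$.

The energy of \emph{DM} has no sign, so the natural quantity to work with is the charge $Q$. We show that it suffices for three purposes: to construct global generalized solutions, to pass to the nonrelativistic limit, and to identify the next term in the expansion. The second of these, Theorem \ref{LimitThm}, is our main result. One subsection is devoted to each.

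\subsection{Global existence}

For fixed $\varepsilon$, local well-posedness goes back to Gross \cite{Gr}. The regularity was lowered in \cite{Bo,BMS,MN}, and finally to $\psi_0 \in H^s$, $s > 0$, by D'Ancona, Foschi and Selberg \cite{DFS}. Below $L^2$ the problem is ill posed \cite{ST}. Global solutions are known for small localized data \cite{Ge,FST,HIS}, and for large data in one and two space dimensions \cite{Ch,DS}. We know of no global existence result for general data in three dimensions, even in a weak sense.

The first difficulty is to give a meaning to the products in \eqref{Dirac} when $\psi$ is only in $L^2$. We do this by a change of gauge. For $x,y \in \R^3$ set
$$
  r = \abs{x-y}, \qquad \bn = \frac{x-y}{r}, \qquad [f] = f(t-\varepsilon r,y),
  \qquad \Phi f = \frac{1}{4\pi\abs{x}} * f .
$$
Functions of time are extended by zero to $t<0$, so $[f]$ vanishes for $\varepsilon r > t$.

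By a \emph{current} we mean a pair $J = (\rho,\bj)$ of finite measures on $\R^3$, depending measurably and boundedly on $t \ge 0$, together with an initial density $\rho_0 \in L^1$. For $J[\psi]$ the initial density is $\abs{\psi(0)}^2$. We put $\tilde\rho = \rho - \rho_0$ for $t \ge 0$. The current is \emph{causal} if $\abs{\bj} \le \rho$, and \emph{conserved} if $\varepsilon\partial_t\tilde\rho + \dv\bj = 0$ in distributions, also across $t=0$. Its \emph{cone gauge} potentials are
\begin{equation}\label{Cone}
  \phi[J] = \Phi\rho_0 + \frac{1}{4\pi}\int \frac{[\tilde\rho] - \bn\cdot[\bj]}{r}\,dy,
  \qquad
  \A[J] = \frac{1}{4\pi}\int \frac{[\bj] - \bn[\tilde\rho]}{r}\,dy .
\end{equation}
If $J$ is conserved, they solve the Maxwell equations with source $J$. They are related to the Coulomb gauge by the phase $\Theta[J]$ given by
\begin{equation}\label{ThetaDef}
  \partial_t\Theta[J] = \Phi\rho - \phi[J], \qquad \Theta[J]\init = 0;
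\end{equation}
see Lemma \ref{GaugeLemma}. Their advantage is that for a conserved causal current of charge $Q$,
\begin{equation}\label{KeyBound}
  \abs{\phi[J]}^2 + \abs{\A[J]}^2 \lesssim Q \int \frac{[\rho] + \rho_0}{r^2}\,dy,
\end{equation}
and the right hand side has locally finite mass, uniformly in $\varepsilon$. The Dirac operator in this gauge is
$$
  \Lop_J = i\partial_t - \Ham - V[J] + \alpha\cdot\Afree,
  \qquad V[J] = \phi[J] - \alpha\cdot\A[J].
$$

The second difficulty is that a sequence of approximate solutions may lose charge to infinite frequency. We allow this, but require all errors to be controlled by the amount lost. For a continuous $\varphi$ on $S_T = [0,T]\times\R^3$ set
\begin{equation}\label{mDef}
  m_\varphi(t)^2 = \sup_y \int \frac{\abs{\varphi(t,x)}^2}{r^2}\,dx
  + \sup_y \int_{t+\varepsilon r < T} \frac{\abs{\varphi(t+\varepsilon r,x)}^2}{r^2}\,dx .
\end{equation}

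\begin{definition}\label{SolDef}
A \emph{generalized solution} of \eqref{DM}, \eqref{Data} on $[0,T_*)$ is a pair $(\psi,J)$ with the following properties.
\begin{enumerate}
  \item $\psi : [0,T_*) \to L^2$ is weakly continuous, $\psi(0) = \psi_0$, and the \emph{missing charge} $q(t) := Q - \norm{\psi(t)}_{L^2}^2$ is nonnegative.
  \item $J$ is a conserved current with initial density $\abs{\psi_0}^2$. The difference $D = J - J[\psi]$ is causal, and its density has mass at most $q(t)$ for a.e.\ $t$.
  \item For all $T < T_*$ and $\varphi \in C_c^1(S_T)$, the error
  $$
    \Rem_T(\varphi) := \ip{\psi(T)}{\varphi(T)} - \ip{\psi_0}{\varphi(0)} - i\int_0^T \ip{\psi}{\Lop_J\varphi} dt
  $$
  in the weak form of the Dirac equation satisfies
  \begin{equation}\label{RemBound}
    \abs{\Rem_T(\varphi)}^2 \le 4Q \int_0^T q\,dt \int_0^T m_\varphi^2\, q\,dt .
  \end{equation}
\end{enumerate}
We call $\psi_C = e^{-i\Theta[J]}\psi$ the \emph{Coulomb gauge spinor} of the solution.
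\end{definition}

When $q = 0$ the definition says that $J = J[\psi]$ is conserved and that the Dirac equation holds in distributions. Ordinary weak solutions in the cone gauge are therefore included, without any admissibility condition.

By a \emph{strong solution} we mean a solution of \eqref{DM} with spinor in $C_tH^1 \cap C_t^1L^2$ and $\A \in L^2\loc$, such as those constructed in \cite{BMS}.

\begin{theorem}\label{ExistenceThm} \textbf{(Global existence and weak-strong uniqueness.)}
Fix $\varepsilon$ and data \eqref{Data} of any size.
\begin{enumerate}
  \item There is a generalized solution on $[0,\infty)$.
  \item The spinor of any strong solution is the Coulomb gauge spinor of a generalized solution with $q = 0$.
  \item Suppose there is a strong solution with spinor in $C([0,T];H^2)$. Then every generalized solution has $q = 0$ on $[0,T]$, and its Coulomb gauge spinor agrees there with the strong one.
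\end{enumerate}
\end{theorem}

\begin{remark}
This does not settle the question of global regularity. We do not know whether $q$ can be positive, even for small $\varepsilon$, or whether generalized solutions are unique in the absence of a smooth solution.
\end{remark}

Definition \ref{SolDef} is modelled on the measure-valued and dissipative solutions of fluid mechanics \cite{DiM,Li,BDS}. The device of bounding all errors by the defect in a conservation law is that of \cite{FGSW}. Behind \eqref{KeyBound} is the classical identity for the flux of charge through a light cone, which Cho and Lee \cite{CL} have recently used to bound the Lorenz potential from below. Estimating a retarded integral by a flux goes back at least to Eardley and Moncrief \cite{EM}, who used the energy. We have not found the gauge \eqref{Cone} in the literature.

\subsection{Nonrelativistic limit}

The limit system is the Schr\"odinger-Poisson system for $v = (v_+,v_-) \in \C^2\times\C^2$,
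\begin{equation}\label{SP}
  i\partial_t v_\pm = \mp\tfrac12\Delta v_\pm + \phi_v v_\pm, \qquad \phi_v = \Phi\abs{v}^2,
\end{equation}
which is globally well posed in $L^2$. Convergence of \emph{DM} to \eqref{SP} was proved by Bechouche, Mauser and Selberg \cite{BMS} and independently by Masmoudi and Nakanishi \cite{MN}. Both works take the data to converge in $H^1$ and obtain convergence in $H^1$, and both depend on a well-posedness theory which is uniform in $\varepsilon$. No such theory is available in $L^2$. Nevertheless the limit holds there.

\begin{theorem}\label{LimitThm} \textbf{(Nonrelativistic limit in the charge class.)}
Let $(\psi\eps,J\eps)$ be any generalized solutions whose data satisfy, as $\varepsilon \to 0$,
\begin{enumerate}
  \item $\psi_0\eps \to v_0$ in $L^2$,
  \item $\norm{(\ba_0\eps,\ba_1\eps)}_\nu = o(\varepsilon^{-1/2})$.
\end{enumerate}
Let $v$ solve \eqref{SP} with $v\init = v_0$. Then $q\eps \to 0$ and
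\begin{subequations}\label{Conv}
\begin{alignat}{2}
  \label{SpinorConv}
  \psi_C\eps &= e^{-it/\varepsilon^2}\begin{pmatrix} v_+ \\ 0\end{pmatrix}
  + e^{it/\varepsilon^2}\begin{pmatrix} 0 \\ v_-\end{pmatrix} + o(1) &\qquad &\text{in } L^2,
  \\
  \label{ChargeConv}
  \rho\eps &= \abs{v}^2 + o(1) & &\text{in total variation},
  \\
  \label{PotConv}
  \Phi\rho\eps &= \phi_v + o(1) & &\text{in } L^{3,\infty},
\end{alignat}
\end{subequations}
uniformly on $[0,T]$ for every $T<\infty$. The expansion \eqref{SpinorConv} also holds for $\psi\eps$. If $v_0$ is a Schwartz function, the errors in \eqref{Conv} are
$$
  O\bigl( \varepsilon + \norm{\psi_0\eps - v_0}_{L^2} + \varepsilon^{1/2}\norm{(\ba_0\eps,\ba_1\eps)}_\nu \bigr).
$$
\end{theorem}

If the solutions have a finite life span, the statement refers to the part of $[0,T]$ on which they are defined. Thus smooth solutions follow \eqref{SP} for as long as they exist, however large their higher norms are, and by Theorem \ref{ExistenceThm} they have continuations which follow it up to time $T$. For $\nu = 1$, hypothesis (ii) contains the condition on the magnetic data in \cite{BMS}.

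The proof rests on a stability estimate, Theorem \ref{StabilityThm}, in the spirit of the relative entropy method of Dafermos and DiPerna \cite{Da,Di}. It bounds the $L^2$ distance between a generalized solution and a smooth approximate solution. The former enters the constant only through $Q$. The latter enters through norms which, as $\varepsilon \to 0$, are controlled by $\norm{v_0}_{L^2}$ by means of the endpoint Strichartz estimate for the Schr\"odinger equation. This second point is what allows us to reach all $v_0 \in L^2$.

\subsection{Semi-nonrelativistic limit}

In \cite{BMS} the upper component of the spinor is approximated to order $O(\varepsilon^2)$ by a linear Pauli equation, whose potentials are those of the \emph{DM} solution itself. Self-consistent Pauli models, in which the potentials solve elliptic equations, were proposed by Masmoudi and Mauser \cite{MM}; see Germain, Mauser and M\"oller \cite{GMM} for their present state. The self-generated magnetic field acts on the spinor only at order $\varepsilon^2$, and so do the other relativistic corrections \cite{FW}. Keeping all of them leads to the following Breit-Pauli system for a 2-spinor $u$, where $p = -i\nabla$ and $P = \sigma\cdot p$:
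\begin{equation}\label{BP}
\begin{split}
  i\partial_t u &= \tfrac12\bigl(\sigma\cdot(p - \varepsilon\A)\bigr)^2 u + \phi u
  + \varepsilon^2\left\{ -\tfrac18\Delta^2 + \tfrac18(\Delta\phi) + \tfrac14\sigma\cdot(\nabla\phi\times p) \right\} u,
  \\
  -\Delta\phi &= \abs{u}^2 + \varepsilon^2\varrho[u],
  \qquad \varrho[u] = \tfrac14\abs{Pu}^2 + \tfrac14\re\ip{\Delta u}{u}_{\C^2},
  \\
  -\Delta\A &= \varepsilon\Proj\bigl( \J_1[u] - \varepsilon\A\abs{u}^2 \bigr),
  \qquad \J_1[u] = \im\ip{\nabla u}{u}_{\C^2} + \tfrac12\curl\ip{\sigma u}{u}_{\C^2}.
\end{split}
\end{equation}
Systems of this kind have been derived formally in the physics literature; see \cite{HMH}. The correction $\varrho$ to the charge density does not appear in the second order model written down in \cite{GMM}.

We use \eqref{BP} through its expansion in $\varepsilon$. Given a 2-spinor $v_0$ in the Schwartz class $\Sch$, substitute $u = v + \varepsilon^2 v_2$, $\phi = \phi_v + \varepsilon^2\phi_2$ and $\A = \varepsilon\ba$. Then $v$ solves \eqref{SP} with the upper sign and datum $v_0$,
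$$
  \ba = \Phi\Proj\J_1[v], \qquad \phi_2 = \Phi\bigl( 2\re\ip{v_2}{v}_{\C^2} + \varrho[v] \bigr),
$$
and $v_2$ solves the linear equation
\begin{multline}\label{v2Eq}
  \bigl( i\partial_t + \tfrac12\Delta - \phi_v \bigr) v_2
  = \Bigl\{ \phi_2 - \ba\cdot p - \tfrac12\sigma\cdot(\curl\ba)
  \\
  - \tfrac18\Delta^2 + \tfrac18(\Delta\phi_v) + \tfrac14\sigma\cdot(\nabla\phi_v\times p) \Bigr\} v,
  \qquad v_2\init = 0.
\end{multline}

\begin{theorem}\label{PauliThm} \textbf{(First post-Newtonian correction.)}
Let $(\psi\eps,J\eps)$ be any generalized solutions with
$\norm{ (\ba_0\eps,\ba_1\eps) - \varepsilon(\ba,\partial_t\ba)\init }_1 = O(\varepsilon^{5/2})$. If
\begin{equation}\label{PauliConv}
  e^{it/\varepsilon^2}\psi_C\eps =
  \begin{pmatrix} v + \varepsilon^2\bigl( v_2 + \tfrac18\Delta v \bigr) \\[2pt] \tfrac{\varepsilon}{2}Pv \end{pmatrix}
  + O(\varepsilon^3) \qquad \text{in } L^2
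\end{equation}
is true at $t=0$, then it is true uniformly on $[0,T]$ for every $T<\infty$. Moreover, $\varepsilon^{-1}\bj\eps = \J_1[v] + O(\varepsilon^2)$ in total variation, uniformly on $[0,T]$.
\end{theorem}

The plan of the paper is as follows. In Sect.\ \ref{Prelim} we relate the cone gauge to the Coulomb gauge and collect what we need about \eqref{SP}. The spacetime estimates for the potentials are proved in Sect.\ \ref{Bilinear}, and the stability estimate in Sect.\ \ref{Main}. The three theorems above are then proved in Sects.\ \ref{Existence}--\ref{Seminonrel}.

The following conventions are used throughout:
\begin{itemize}
  \item Inner products are linear in the first argument. Without a subscript, $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ refer to $L^2(\R^3)$. The total variation of a measure is $\norm{\cdot}_{\mathcal M}$, and $\angles{x} = 1+\abs{x}$.
  \item The symbol $\lesssim$ hides an absolute constant.
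  \item An integral $\int b(x-y)[f]\,dy$ is the spacetime convolution of $f$ with the measure $b(x)\delta(t-\varepsilon\abs{x})$. It is therefore defined when $f$ is a measure supported in $t \ge 0$, and it is continuous under weak convergence of such measures.
  \item $J[\varphi,\varphi'] = \re\bigl( \ip{\varphi}{\varphi'}_{\C^4}, \ip{\alpha\varphi}{\varphi'}_{\C^4} \bigr)$ is the polarization of \eqref{Current}. Statements about a measure-valued current hold for a.e.\ $t$.
  \item $O_{\Sch}(\varepsilon^k)$ denotes a function bounded on $S_T$ by $C_l\varepsilon^k\angles{x}^{-l}$ for every $l$.
\end{itemize}

\section{Preliminaries}\label{Prelim}

For $f$ on $\R^3$ let $\kappa(f) = \sup_y \norm{ \abs{\,\cdot - y}^{-1} f }$. The inequalities of Minkowski, Cauchy-Schwarz and Hardy give
\begin{equation}\label{kappa}
  \norm{(\Phi\mu) f} \le \norm{\mu}_{\mathcal M}\,\kappa(f),
  \qquad
  \norm{\Phi(fg)}_{L^\infty} \le \norm{g}\kappa(f),
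  \qquad
  \kappa(f) \le 2\norm{\nabla f}.
\end{equation}
For any current, conserved or not, the solution of \eqref{ThetaDef} is
\begin{equation}\label{ThetaFormula}
  \Theta[J](t,x) = \frac{1}{4\pi}\int_0^t \left\{ \int_{\varepsilon r < t-s} \frac{\bn\cdot\bj(s,y)}{r}\,dy
  + \int_{\varepsilon r \ge t-s} \frac{\tilde\rho(s,y)}{r}\,dy \right\} ds,
\end{equation}
as one sees by differentiating the kernels in $t$. The second term is the familiar gauge function linking the Lorenz and Coulomb gauges \cite{Ja}. By \eqref{kappa},
\begin{equation}\label{ThetaBound}
  \norm{\Theta[J](t) f} \le \kappa(f)\int_0^t \bigl( \norm{\tilde\rho(s)}_{\mathcal M} + \norm{\bj(s)}_{\mathcal M} \bigr)\,ds .
\end{equation}

\begin{lemma}\label{GaugeLemma}
Let $J$ be conserved, let $\Theta = \Theta[J]$, and let $\A$ solve $\square_\varepsilon\A = \Proj\bj$ with data $(\ba_0,\ba_1)$. Then
\begin{equation}\label{GaugeRelation}
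  \phi[J] = \Phi\rho - \partial_t\Theta, \qquad \A[J] + \Afree = \A + \varepsilon^{-1}\nabla\Theta .
\end{equation}
Consequently, if $\varphi$ and $\Theta$ are locally $H^1$ in spacetime,
\begin{equation}\label{Conjugation}
  \Lop_J\bigl(e^{i\Theta}\varphi\bigr) = e^{i\Theta}\bigl( i\partial_t - \Ham - \Phi\rho + \alpha\cdot\A \bigr)\varphi .
\end{equation}
\end{lemma}

\begin{proof}
The Lorenz gauge potentials
$$
  \phi_L = \Phi\rho_0 + \frac{1}{4\pi}\int\frac{[\tilde\rho]}{r}\,dy,
  \qquad \A_L = \frac{1}{4\pi}\int\frac{[\bj]}{r}\,dy
$$
solve the Maxwell equations with sources $(\rho_0+\tilde\rho,\bj)$, also for negative times. Let $\mathcal C = \{\varepsilon\abs{x} < t\}$ and $g = (4\pi t)^{-1}\mathbf 1_{\mathcal C}$. Then $g$ is locally integrable, and since $t = \varepsilon\abs{x}$ on $\partial\mathcal C$,
$$
  \nabla g = -\frac{x}{4\pi\abs{x}^2}\,\delta(t - \varepsilon\abs{x}).
$$
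Hence, with $*$ denoting spacetime convolution,
$$
  \A[J] = \A_L + \nabla(g*\tilde\rho),
  \qquad
  \phi[J] = \phi_L + g*\dv\bj = \phi_L - \varepsilon\partial_t(g*\tilde\rho).
$$
So $(\phi[J],\A[J])$ is a gauge transform of $(\phi_L,\A_L)$. The same is then true of the pair formed by $\phi[J] + \partial_t\Theta = \Phi(\rho_0+\tilde\rho)$ and $\A' = \A[J] - \varepsilon^{-1}\nabla\Theta$. For this pair the Gauss law reads $\partial_t\dv\A' = 0$. Since $\A' = 0$ for $t<0$, we get $\dv\A' = 0$. The Amp\`ere law now reads
$$
  \square_\varepsilon\A' = \bj - \varepsilon\partial_t\nabla\Phi\tilde\rho = \Proj\bj,
$$
so $\A' = \A - \Afree$. This proves \eqref{GaugeRelation}, and \eqref{Conjugation} follows by the chain rule.
\end{proof}

We separate the contribution of the initial density by writing
\begin{equation}\label{Split}
  V[J] = K[J] + Z[\rho_0],
\end{equation}
where
\begin{align*}
  K[J] &= \frac{1}{4\pi}\int \frac{ [\rho] - \bn\cdot[\bj] - \alpha\cdot\bigl([\bj] - \bn[\rho]\bigr) }{r}\,dy,
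  \\
  Z[\rho_0] &= \frac{1}{4\pi}\int_{\varepsilon r > t}\frac{\rho_0}{r}\,dy
  - \frac{1}{4\pi}\int_{\varepsilon r < t}\frac{\alpha\cdot\bn\,\rho_0}{r}\,dy .
\end{align*}
Both operators are linear. Since $\abs{Z[\rho_0]} \le \Phi\abs{\rho_0}$, we have
\begin{equation}\label{ZBound}
  \norm{Z[\rho_0](t)\varphi(t)} \le \norm{\rho_0}_{L^1} m_\varphi(t).
\end{equation}

Next we record the properties of the limit system that will be used. They are standard, and we indicate the proof.

\begin{lemma}\label{SPLemma}
For $v_0 \in \Sch$, the system \eqref{SP} has a solution $v \in C^\infty([0,\infty);\Sch)$. If $v$ and $v'$ are two such solutions with $\norm{v_0},\norm{v_0'} \le B$, then
\begin{equation}\label{SPBounds}
  \int_0^T \kappa(v(t))^2\,dt \le C(T,B),
  \qquad
  \sup_{t \le T}\norm{v(t) - v'(t)} \le C(T,B)\norm{v_0 - v_0'} .
\end{equation}
The solution with datum in $L^2$ is the limit of these in $C([0,T];L^2)$.
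\end{lemma}

\begin{proof}
Local existence in $H^k$, $k \ge 1$, follows from \eqref{kappa}, and $\norm{v(t)}$ is conserved. We use the endpoint estimate of Keel and Tao \cite[Thm.\ 10.1]{KT} in its Lorentz space form,
$$
  \norm{e^{\pm it\Delta/2}f}_{L_t^2L_x^{6,2}} \lesssim \norm{f}.
$$
H\"older's inequality in Lorentz spaces gives $\kappa(f) \lesssim \norm{f}_{L^{6,2}}$, and \eqref{kappa} gives $\norm{\phi_v v} \le B^2\kappa(v)$. By Duhamel's formula, on any interval $I$ of existence,
$$
  \norm{\kappa(v)}_{L^2(I)} \lesssim B + B^2\abs{I}^{1/2}\norm{\kappa(v)}_{L^2(I)} .
$$
Summing over short intervals proves the first bound. By \eqref{kappa} again,
$$
  \frac{d}{dt}\norm{v - v'} \le 2B\kappa(v)\norm{v - v'},
  \qquad
  \frac{d}{dt}\norm{\nabla v} \lesssim B\kappa(v)\norm{\nabla v}.
$$
This gives the second bound and global existence. The $H^k$ energy inequality is linear in the top norm, so all derivatives of $v$ and $\phi_v$ are bounded on $S_T$. Commuting the equation with $x^\beta\partial^\gamma$ and using induction on $\abs{\beta}$ then gives the rapid decay.
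\end{proof}

\section{Bilinear spacetime estimates}\label{Bilinear}

The flux of a current through the backward light cone with vertex $(t,x)$ is
$$
  F[J](t,x) = \int \bigl( [\rho] - \bn\cdot[\bj] \bigr)\,dy .
$$
It is nonnegative if $J$ is causal. Moreover, $F[J[\varphi]]$ is a nonnegative quadratic form in $\varphi$, so
\begin{equation}\label{FluxTriangle}
  F[J[\varphi - \varphi']] \le 2F[J[\varphi]] + 2F[J[\varphi']].
\end{equation}
If $J$ is conserved, then $\varepsilon\partial_t\rho + \dv\bj = \varepsilon\delta(t)\rho_0$. Convolving this with $\mathbf 1_{\mathcal C}$ we find $F[J] = \int_{\varepsilon r<t}\rho_0\,dy$. Hence parts (i) and (ii) of Definition \ref{SolDef} imply
\begin{equation}\label{FluxBound}
  F[J[\psi]] \le Q, \qquad F[D] \le Q.
\end{equation}

The next estimate expresses the null structure of the cone gauge: the integrand of $K[J]$ vanishes wherever the flux density does.

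\begin{proposition}\label{BilinearProp}
Let $J$ be causal and suppose that $F[J] \le N$ for a constant $N$. Then $K[J] \in L^2\loc$. For $t \le T$ and $\varphi$ continuous on $S_T$,
\begin{equation}\label{BilinearEst}
  \norm{K[J]\varphi}_{L^2(S_t)}^2 \le N\int_0^t m_\varphi(s)^2\norm{\rho(s)}_{\mathcal M}\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $J$ is smooth. If $\abs{\bj} \le \rho$ and $\ell = \rho - \bn\cdot\bj$, then $0 \le \ell \le 2\rho$ and
$$
  \abs{\bj - \bn\rho}^2 = \abs{\bj}^2 - 2\rho\,\bn\cdot\bj + \rho^2 \le 2\rho\ell .
$$
So the numerator in $K[J]$ has matrix norm at most $2\sqrt{2\rho\ell}$, and by Cauchy-Schwarz,
\begin{equation}\label{Pointwise}
  \abs{K[J]}^2 \le N\,W[\rho], \qquad \text{where} \quad W[\rho] = \int\frac{[\rho]}{r^2}\,dy .
\end{equation}
In general we convolve $J$ with a nonnegative spacetime mollifier supported in $t \ge 0$. This preserves the hypotheses and commutes with $K$ and $W$. Removing the mollifier, we find that $K[J] \in L^2\loc$ and that \eqref{Pointwise} holds in the sense of measures. Finally, by Fubini's theorem,
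\begin{equation}\label{Fubini}
\begin{split}
  \int_{[0,t)\times\R^3} \abs{\varphi}^2\,W[\rho]
  &= \int_0^t\!\!\int \left( \int_{s+\varepsilon r<t}\frac{\abs{\varphi(s+\varepsilon r,x)}^2}{r^2}\,dx \right)\rho(s,dy)\,ds
  \\
  &\le \int_0^t m_\varphi(s)^2\norm{\rho(s)}_{\mathcal M}\,ds .
\end{split}
\end{equation}
\end{proof}

Together with $\abs{Z[\rho_0]} \le \Phi\rho_0$, the bound \eqref{Pointwise} proves \eqref{KeyBound}. In particular, the integral in Definition \ref{SolDef}(iii) is well defined.

When one of the two spinors in a current is under control, no null structure is needed.

\begin{lemma}\label{CrossLemma}
\begin{enumerate}
  \item If $\int[\abs{\Psi}^2]\,dy \le N$ on $S_T$, then for $t \le T$,
  $$
    \norm{K[J[w,\Psi]]\varphi}_{L^2(S_t)}^2 \le N\int_0^t m_\varphi(s)^2\norm{w(s)}^2\,ds .
  $$
  \item For fixed $\varepsilon$, the operator $K$ is compact from $L^2(S_T)$ to $L^2\loc(S_T)$.
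\end{enumerate}
\end{lemma}

\begin{proof}
We have $\abs{K[J[w,\Psi]]} \le \pi^{-1}\int r^{-1}[\abs{w}\abs{\Psi}]\,dy$. The square of this is at most $N\,W[\abs{w}^2]$, so (i) follows from \eqref{Fubini}.

On $S_T$, each entry of $K$ is a convolution operator with symbol
$$
  \int_{S^2} b(\bn)\int_0^{T/\varepsilon} e^{-ir(\varepsilon\tau + \bn\cdot\xi)}\,r\,dr\,d\bn,
$$
where $b$ is bounded. The symbol is dominated by $C_{T,\varepsilon}\int_{S^2}\angles{\varepsilon\tau + \bn\cdot\xi}^{-1}d\bn$, which tends to zero as $\abs{\tau}+\abs{\xi} \to \infty$. This implies (ii).
\end{proof}

For the free part of the field we use the local energy estimate
\begin{equation}\label{LocalEnergy}
  \norm{\angles{x}^{-2}\Afree}_{L^2(\R^{1+3})} \lesssim \varepsilon^{1/2}\norm{(\ba_0,\ba_1)}_\nu .
\end{equation}
To see this, rescale time so that $\varepsilon = 1$ and apply Plancherel's theorem in $t$. Since $\min(1,\lambda) \le \lambda^\nu$, it then suffices to know that
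$$
  \Bigl\Vert \angles{x}^{-2}\int_{\abs{\xi}=\lambda}e^{ix\cdot\xi}h(\xi)\,dS(\xi) \Bigr\Vert
  \lesssim \min(1,\lambda)\norm{h}_{L^2(\abs{\xi}=\lambda)} .
$$
For $\lambda \le 1$ this is Cauchy-Schwarz, and for $\lambda \ge 1$ it is dual to the trace theorem.

\section{Main estimate}\label{Main}

We compare a generalized solution with a spinor $\Psi$ in
$$
  \mathcal X_T = C([0,T];H^2) \cap C^1([0,T];L^2).
$$
Its \emph{residual} is $\mathcal E[\Psi] = \Lop_{J[\Psi]}\Psi$. We do not assume that $J[\Psi]$ is conserved.

\begin{theorem}\label{StabilityThm}
Let $(\psi,J)$ be a generalized solution on $[0,T_*)$, let $T<T_*$ and let $\Psi \in \mathcal X_T$. Set
$$
  N = Q + \norm{\Psi(0)}^2 + \sup_{S_T}\int[\abs{\Psi}^2]\,dy,
  \qquad
  M = \int_0^T m_\Psi(t)^2\,dt .
$$
Then for $0 \le t \le T$,
\begin{equation}\label{Stability}
  \norm{\psi(t) - \Psi(t)}^2 + q(t)
  \le e^{C(1+TNM)}\left( \norm{\psi_0 - \Psi(0)}^2 + \norm{\mathcal E[\Psi]}_{L_t^1L_x^2(S_T)}^2 \right),
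\end{equation}
where $C$ is an absolute constant, in particular independent of $\varepsilon$.
\end{theorem}

\begin{proof}
We first check that $\Psi$ may be used as a test function. For fixed $\varepsilon$ we have $m_\varphi \le C_{T,\varepsilon}\norm{\varphi}_{\mathcal X_T}$ by Sobolev embedding. By \eqref{ZBound}, \eqref{FluxBound} and \eqref{BilinearEst}, multiplication by $V[J]$ is thus bounded from $\mathcal X_T$ to $L^2(S_T)$. So is multiplication by $\Afree$, which belongs to $L_t^\infty L_x^a$ for some $a \in [2,6]$. Since $C_c^1(S_T)\cap\mathcal X_T$ is dense in $\mathcal X_T$, the bound \eqref{RemBound} holds for $\varphi = \Psi$, with any $t \le T$ as final time.

Put $w = \psi - \Psi$ and
$$
  f(t) = \norm{w(t)}^2 + q(t) = Q - 2\re\ip{\psi(t)}{\Psi(t)} + \norm{\Psi(t)}^2,
  \qquad \bar f(t) = \sup_{s \le t}f(s).
$$
These functions are continuous. The potential in $\Lop_J$ is Hermitian, so $\frac{d}{dt}\norm{\Psi}^2 = 2\re\bigl( i\ip{\Psi}{\Lop_J\Psi} \bigr)$. Combining this with the definition of $\Rem_t$ we get
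\begin{equation}\label{RelativeIdentity}
  f(t) = f(0) - 2\re\Rem_t(\Psi) + 2\im\int_0^t\ip{w}{\Lop_J\Psi}ds .
\end{equation}
Now $\Lop_J\Psi = \mathcal E[\Psi] - \bigl(V[J] - V[J[\Psi]]\bigr)\Psi$, and
\begin{equation}\label{Difference}
  V[J] - V[J[\Psi]] = K[D] + K[J[w]] + 2K[J[w,\Psi]] + Z\bigl[\abs{\psi_0}^2 - \abs{\Psi(0)}^2\bigr].
\end{equation}
We take the four terms in turn. To the first we apply Proposition \ref{BilinearProp}, using $F[D] \le Q$. The same proposition applies to the second, since \eqref{FluxTriangle} and \eqref{FluxBound} give
$$
  F[J[w]] \le 2Q + 4\int[\abs{\Psi}^2]\,dy \le 4N.
$$
The third is covered by Lemma \ref{CrossLemma}(i). For the fourth we use \eqref{ZBound} and $\norm{\abs{\psi_0}^2 - \abs{\Psi(0)}^2}_{L^1}^2 \le 2Nf(0)$. Altogether,
$$
  \norm{\bigl(V[J] - V[J[\Psi]]\bigr)\Psi}_{L^2(S_t)}^2 \lesssim N\int_0^t m_\Psi^2\,\bar f\,ds .
$$
Insert this and \eqref{RemBound} in \eqref{RelativeIdentity}, and write $E = \norm{\mathcal E[\Psi]}_{L_t^1L_x^2(S_T)}$. The result is
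$$
  \bar f(t) \le f(0) + 2E\bar f(t)^{1/2}
  + C\left(\int_0^t\bar f\,ds\right)^{1/2}\left(N\int_0^t m_\Psi^2\,\bar f\,ds\right)^{1/2}.
$$
Therefore
$$
  \bar f(t) \le 2f(0) + 4E^2 + C\int_0^t\left( T^{-1} + TN m_\Psi^2 \right)\bar f\,ds,
$$
and \eqref{Stability} follows from Gronwall's lemma.
\end{proof}

\section{Approximation scheme and global existence}\label{Existence}

Here $\varepsilon$ is fixed, and we prove Theorem \ref{ExistenceThm}.

\begin{proof}[Proof of Theorem \ref{ExistenceThm}(i).]
Let $\zeta_k$ be a standard nonnegative mollifier in $x$. We solve
\begin{equation}\label{Scheme}
  i\partial_t\psi_k = \Ham\psi_k + U_k\psi_k,
  \quad U_k = \zeta_k * \bigl( V[J[\psi_k]] - \alpha\cdot\Afree \bigr),
  \quad \psi_k(0) = \zeta_k*\psi_0 .
\end{equation}
The contributions of $Z$ and $\Afree$ to $U_k$ are given functions with bounded spatial derivatives. For the remaining part we have
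$$
  \norm{\zeta_k*K[J](t)}_{W^{l,\infty}} \le C_{k,l}\,(t/\varepsilon)^2\sup_{s \le t}\norm{J(s)}_{\mathcal M}.
$$
Thus \eqref{Scheme} can be solved by iteration in $C_tL^2$. Since $U_k$ is Hermitian, $\norm{\psi_k(t)}^2 = \norm{\zeta_k*\psi_0}^2 \le Q$, and the solution is global. It lies in $C_t^1H^l$ for all $l$, and $J[\psi_k]$ is conserved.

By \eqref{KeyBound}, the $U_k$ are bounded in $L^2\loc$. Hence the functions $t \mapsto \ip{\psi_k(t)}{h}$ are equicontinuous for each $h \in C_c^\infty(\R^3)$. Along a subsequence, $\psi_k(t) \rightharpoonup \psi(t)$ in $L^2$ for every $t$, with $\psi$ weakly continuous, and $J[\psi_k]$ converges weakly to a conserved current $J$. Put $w_k = \psi_k - \psi$. Then $\norm{w_k(t)}^2 \to q(t)$, and $D = J - J[\psi]$ is the weak limit of the causal currents $J[w_k]$. This proves parts (i) and (ii) of Definition \ref{SolDef}, and therefore also \eqref{FluxBound}.

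It remains to prove \eqref{RemBound}. By linearity, $U_k \rightharpoonup V[J] - \alpha\cdot\Afree$ in $L^2\loc$. Testing \eqref{Scheme} with $\varphi \in C_c^1(S_T)$ we find
\begin{equation}\label{RemLimit}
  \Rem_T(\varphi) = -i\lim_{k\to\infty}\int_0^T\ip{w_k}{U_k\varphi}dt .
\end{equation}
For $L>0$ let $\psi^L = \psi\mathbf 1_{\{\abs{\psi} \le L\}}$ and $z_k = \psi_k - \psi^L$. Then
$$
  J[\psi_k] = J[z_k] + J[\psi^L,\psi^L + 2z_k],
$$
and the last term is bounded in $L^2(S_T)$ as $k \to \infty$. By Lemma \ref{CrossLemma}(ii) and \eqref{ZBound}, the sequence $U_k - \zeta_k*K[J[z_k]]$ is relatively compact in $L^2\loc(S_T)$. Since $w_k \rightharpoonup 0$, it does not contribute to \eqref{RemLimit}.

For the other part, note that $F[J[\psi^L]] \le F[J[\psi]] \le Q$, so that $F[J[z_k]] \le 4Q$ by \eqref{FluxTriangle}. Spatial translations of $\varphi$ do not change $m_\varphi$. Hence Minkowski's inequality and Proposition \ref{BilinearProp} give
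$$
  \norm{\bigl(\zeta_k*K[J[z_k]]\bigr)\varphi}_{L^2(S_T)}^2 \le 4Q\int_0^T m_\varphi^2\norm{z_k}^2dt .
$$
As $k \to \infty$ we have $\norm{z_k(t)}^2 \to Q - \norm{\psi^L(t)}^2$. By dominated convergence,
$$
  \abs{\Rem_T(\varphi)}^2 \le 4Q\int_0^T q\,dt\int_0^T m_\varphi^2\left( Q - \norm{\psi^L}^2 \right)dt .
$$
Letting $L \to \infty$ we obtain \eqref{RemBound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExistenceThm}(ii) and (iii).]
Let $\psi'$ be the spinor of a strong solution. Its current $J' = J[\psi']$ is conserved and causal. Put $\Theta = \Theta[J']$. By \eqref{KeyBound} and \eqref{GaugeRelation}, all first derivatives of $\Theta$ are in $L^2\loc$. Hence $\Psi = e^{i\Theta}\psi'$ belongs to $C_tL^2 \cap W^{1,1}\loc$ and has current $J'$. By \eqref{Conjugation} it satisfies $\Lop_{J'}\Psi = 0$. This proves (ii).

If $\psi' \in C([0,T];H^2)$, then $J'$ is bounded and continuous, and $\partial_x^\beta J' \in C_t(L^1\cap L^2)$ for $\abs{\beta} \le 2$. By \eqref{ThetaDef} and \eqref{ThetaFormula}, $\partial_t\Theta$ and $\partial_x^\beta\Theta$ are then bounded and continuous on $S_T$, so $\Psi \in \mathcal X_T$. Its residual vanishes. For any generalized solution with the same data, Theorem \ref{StabilityThm} gives $\psi = \Psi$ and $q = 0$. Thus $J = J'$ and $\psi_C = \psi'$.
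\end{proof}

\section{Nonrelativistic limit}\label{Nonrel}

We construct an approximate solution from each Schwartz solution of \eqref{SP}, and then deduce Theorem \ref{LimitThm} by density. Write
$$
  \Gamma(t) = e^{-it\gamma^0/\varepsilon^2},
$$
so that the main term in \eqref{SpinorConv} is $\Gamma v$.

\begin{proposition}\label{ApproxProp}
Let $v$ solve \eqref{SP} with $v_0 \in \Sch$. There exist $\Psi = \Psi\eps \in \mathcal X_T$ and a constant $C_v$, depending on $v$ and $T$ but not on $\varepsilon$, such that $\Psi = \Gamma v + O_{\Sch}(\varepsilon)$ and
\begin{gather}
  \label{ApproxResidual}
  \norm{\mathcal E[\Psi]}_{L_t^1L_x^2(S_T)} \le C_v\bigl( \varepsilon + \varepsilon^{1/2}\norm{(\ba_0,\ba_1)}_\nu \bigr),
  \\
  \label{ApproxNorms}
  m_\Psi(t) \le 2\kappa(v(t)) + C_v\varepsilon,
  \qquad
  \int[\abs{\Psi}^2]\,dy \le \norm{v_0}^2 + C_v\varepsilon,
  \\
  \label{ApproxPhase}
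  \abs{\Theta[J[\Psi]]} \le C_v\varepsilon .
\end{gather}
\end{proposition}

\begin{proof}
Start with $\Psi_1 = \bigl( 1 + \tfrac{\varepsilon}{2}(\alpha\cdot p)\gamma^0 \bigr)\Gamma v$. The operator $\alpha\cdot p$ anticommutes with $\gamma^0$ and has square $-\Delta$. So if $\gamma^0h = \pm h$, then
$$
  \Ham\bigl( h \pm \tfrac{\varepsilon}{2}\alpha\cdot p\,h \bigr)
  = \pm\varepsilon^{-2}\bigl( h \pm \tfrac{\varepsilon}{2}\alpha\cdot p\,h \bigr) \mp \tfrac12\Delta h .
$$
Together with \eqref{SP} this yields
\begin{equation}\label{Psi1}
  (i\partial_t - \Ham - \phi_v)\Psi_1 = O_{\Sch}(\varepsilon).
\end{equation}
The current of $\Psi_1$ has the form
\begin{equation}\label{Psi1Current}
  J[\Psi_1] = \bigl(\abs{v}^2,0\bigr) + \bigl(0,\re(e^{2it/\varepsilon^2}\mathbf g)\bigr) + O_{\Sch}(\varepsilon),
\end{equation}
where $\mathbf g \in C^\infty([0,T];\Sch)$ is independent of $\varepsilon$. We compute the potentials \eqref{Cone} of the three terms. Those of the last are $O(\varepsilon)$ in $L^\infty$.

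The second term gives integrals of the form
$$
  e^{2it/\varepsilon^2}\int_{S^2}b(\bn)\int_0^{t/\varepsilon}e^{-2ir/\varepsilon}h(r)\,dr\,d\bn,
  \qquad h(r) = r\,\mathbf g(t-\varepsilon r,x-r\bn),
$$
with $b$ bounded. Since $h(0) = 0$, integration by parts bounds the inner integral by $\varepsilon\int_0^{t/\varepsilon}\abs{h'}\,dr$. The whole expression is then at most
$$
  C_v\varepsilon\int\bigl(r^{-2} + r^{-1}\bigr)\angles{y}^{-4}\,dy \le C_v\varepsilon .
$$

For the first term put $\tilde\rho = \abs{v}^2 - \abs{v_0}^2$. Its extension by zero is Lipschitz in time, so $\abs{[\tilde\rho] - \tilde\rho(t,y)} \le C_v\varepsilon r\angles{y}^{-4}$. We may therefore drop the retardation in \eqref{Cone} at the cost of $O(\varepsilon)$. Since $\bn/r = \nabla_x\log r$, we conclude that
\begin{equation}\label{Psi1Potential}
  V[J[\Psi_1]] = \phi_v + \alpha\cdot\nabla\lambda + O(\varepsilon) \quad \text{in } L^\infty(S_T),
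  \qquad \lambda = \frac{1}{4\pi}\log\abs{x} * \tilde\rho(t).
\end{equation}
The function $\lambda$ is smooth and independent of $\varepsilon$, and its derivatives grow at most logarithmically.

Now set $\Psi = e^{-i\varepsilon\lambda}\Psi_1$. This leaves the current unchanged, and
$$
  \Ham\Psi = e^{-i\varepsilon\lambda}(\Ham - \alpha\cdot\nabla\lambda)\Psi_1 .
$$
Thus \eqref{Psi1} and \eqref{Psi1Potential} give $\mathcal E[\Psi] = \alpha\cdot\Afree\Psi + O_{\Sch}(\varepsilon)$, and \eqref{ApproxResidual} follows from \eqref{LocalEnergy}. The scalar part of \eqref{Psi1Potential} shows that the right hand side of \eqref{ThetaDef} is $O(\varepsilon)$, which proves \eqref{ApproxPhase}.

Finally, for $s,s' \in [0,T]$,
$$
  \bigl\vert \abs{\Psi(s',x)} - \abs{v(s,x)} \bigr\vert \le C_v\bigl(\varepsilon + \abs{s - s'}\bigr)\angles{x}^{-4}.
$$
Taking $s' = s$ and $s' = s + \varepsilon r$ gives the first bound in \eqref{ApproxNorms}. For the second, observe that when $\varepsilon r<t$, the retarded time $t - \varepsilon r$ differs by at most $\varepsilon\abs{y}$ from $\max(0,t-\varepsilon\abs{x})$, which does not depend on $y$.
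\end{proof}

\begin{proof}[Proof of Theorem \ref{LimitThm}.]
Let $v'$ be a Schwartz solution of \eqref{SP} with $\norm{v_0' - v_0} \le 1$, and let $\Psi\eps$ be the approximate solution constructed from $v'$. By \eqref{ApproxNorms} and Lemma \ref{SPLemma}, the quantities in Theorem \ref{StabilityThm} satisfy
$$
  \limsup_{\varepsilon\to0}\,(N + M) \le C(T,\norm{v_0}).
$$
It is essential that this bound is independent of the higher norms of $v'$. The residual tends to zero by \eqref{ApproxResidual} and hypothesis (ii). So \eqref{Stability} and \eqref{SPBounds} give
\begin{multline}\label{Limsup}
  \limsup_{\varepsilon\to0}\,\sup_{t \le T}\left( \norm{\psi\eps - \Psi\eps}^2 + \norm{\psi\eps - \Gamma v}^2 + q\eps \right)
  \\
  \le C(T,\norm{v_0})\norm{v_0 - v_0'}^2 .
\end{multline}
Letting $v_0' \to v_0$, we find that $q\eps \to 0$ and $\psi\eps - \Gamma v \to 0$ in $L^2$, uniformly on $[0,T]$. This implies \eqref{ChargeConv}. Then \eqref{PotConv} follows, since $\Phi$ maps finite measures boundedly into $L^{3,\infty}$.

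To pass to the Coulomb gauge we must show that $(e^{-i\Theta[J\eps]} - 1)v \to 0$ in $L^2$. Let $v''$ be a second Schwartz solution. Then
$$
  \norm{\bigl(e^{-i\Theta[J\eps]} - 1\bigr)v}
  \le 2\norm{v - v''} + \norm{\Theta\bigl[J\eps - J[\Psi\eps]\bigr]v''} + \norm{\Theta[J[\Psi\eps]]v''} .
$$
The last term is $O(\varepsilon)$ by \eqref{ApproxPhase}. By \eqref{ThetaBound} and \eqref{Limsup}, the middle term has upper limit at most $C(T,\norm{v_0})\sup_{t \le T}\kappa(v''(t))\norm{v_0 - v_0'}$. We let first $\varepsilon \to 0$, then $v_0' \to v_0$, and finally $v_0'' \to v_0$. This proves \eqref{SpinorConv}.

If $v_0 \in \Sch$ we take $v' = v'' = v$, and the same inequalities give the stated rate.
\end{proof}

\section{Semi-nonrelativistic limit}\label{Seminonrel}

It remains to prove Theorem \ref{PauliThm}. We build an approximate solution in the Coulomb gauge, compare its magnetic potential with the exact one, and then change gauge so as to apply Theorem \ref{StabilityThm}.

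The functions $\phi_v$ and $\ba$ are bounded on $S_T$ together with all their derivatives. The map $v_2 \mapsto \Phi(2\re\ip{v_2}{v}_{\C^2})v$ is bounded from $H^k$ to $\angles{x}^{-l}H^k$ for all $k,l$. Hence \eqref{v2Eq} has a solution $v_2 \in C^\infty([0,T];\Sch)$.

For a spinor $e^{-it/\varepsilon^2}(\chi,\eta)$ and potentials $\phi = \phi_v + \varepsilon^2\phi_2$, $\A = \varepsilon\ba$, the Dirac equation \eqref{Dirac} becomes
\begin{subequations}\label{UpperLower}
\begin{align}
  \label{Upper}
  (i\partial_t - \phi)\chi &= \varepsilon^{-1}P\eta - \varepsilon\,\sigma\cdot\ba\,\eta,
  \\
  \label{Lower}
  (i\partial_t - \phi)\eta &= \varepsilon^{-1}P\chi - \varepsilon\,\sigma\cdot\ba\,\chi - 2\varepsilon^{-2}\eta .
\end{align}
\end{subequations}
We take $\chi = v + \varepsilon^2\chi_2$ and $\eta = \tfrac{\varepsilon}{2}Pv + \varepsilon^3\eta_3$, where
$$
  \chi_2 = v_2 - \tfrac18P^2v,
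  \qquad
  \eta_3 = \tfrac12P\chi_2 - \tfrac12\sigma\cdot\ba\,v - \tfrac18P^3v - \tfrac14Gv,
$$
and $G = P\phi_v - \phi_vP = -i\sigma\cdot\nabla\phi_v$. Since $(i\partial_t - \phi_v)Pv = \tfrac12P^3v + Gv$, equation \eqref{Lower} holds up to $O_{\Sch}(\varepsilon^3)$. Equation \eqref{Upper} holds up to $O_{\Sch}(\varepsilon^4)$ provided that
\begin{equation}\label{chi2Eq}
  \bigl(i\partial_t - \tfrac12P^2 - \phi_v\bigr)\chi_2
  = \left\{ \phi_2 - \tfrac12\bigl( P\,\sigma\cdot\ba + \sigma\cdot\ba\,P \bigr) - \tfrac18P^4 - \tfrac14PG \right\}v .
\end{equation}
This is equivalent to \eqref{v2Eq}, in view of the identities
\begin{align*}
  \bigl(i\partial_t - \tfrac12P^2 - \phi_v\bigr)P^2v &= (PG + GP)v,
  \\
  PG - GP &= -(\Delta\phi_v) - 2\sigma\cdot(\nabla\phi_v\times p),
  \\
  P\,\sigma\cdot\ba + \sigma\cdot\ba\,P &= 2\ba\cdot p + \sigma\cdot(\curl\ba).
\end{align*}

Let $\Psi_C = e^{-it/\varepsilon^2}(\chi,\eta)$. Its current is a polynomial in $\varepsilon$:
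$$
  J[\Psi_C] = \bar J + O_{\Sch}(\varepsilon^4),
  \qquad
  \bar J = \bigl( \abs{v}^2 + \varepsilon^2\rho_2,\ \varepsilon\J_1[v] + \varepsilon^3\J_3 \bigr).
$$
Here $\J_3 \in C^\infty([0,T];\Sch)$ and
$$
  \rho_2 = 2\re\ip{\chi_2}{v}_{\C^2} + \tfrac14\abs{Pv}^2 = 2\re\ip{v_2}{v}_{\C^2} + \varrho[v].
$$
Thus the Coulomb potential of $\bar J$ is exactly $\phi_v + \varepsilon^2\phi_2$. Since $\eta = O_{\Sch}(\varepsilon)$, the errors in \eqref{UpperLower} show that $J[\Psi_C]$ satisfies $\partial_t\rho + \varepsilon^{-1}\dv\bj = O_{\Sch}(\varepsilon^4)$. Comparing powers of $\varepsilon$, we see that $\bar J$ is exactly conserved.

Next let $\bar\A$ solve $\square_\varepsilon\bar\A = \Proj(\varepsilon\J_1[v] + \varepsilon^3\J_3)$ with data $\varepsilon(\ba,\partial_t\ba)\init$. We claim that
\begin{equation}\label{Darwin}
  \abs{\bar\A - \varepsilon\ba} \le C_v\,\varepsilon^3\angles{x}^3 \qquad \text{on } S_T .
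\end{equation}
The difference has vanishing data and satisfies $\square_\varepsilon(\bar\A - \varepsilon\ba) = \varepsilon^3(\Proj\J_3 - \partial_t^2\ba)$, so
\begin{equation}\label{Kirchhoff}
  (\bar\A - \varepsilon\ba)(t,x)
  = \frac{\varepsilon^3}{4\pi}\int_{\varepsilon\abs{z}<t}\frac{(\Proj\J_3 - \partial_t^2\ba)(t - \varepsilon\abs{z},x - z)}{\abs{z}}\,dz .
\end{equation}
The term $\Proj\J_3$ is $O(\angles{x}^{-3})$ and contributes $O(\varepsilon^3)$. For the other term, write $\mathbf h := \partial_t^2\ba = k*\mathbf f$, where $\mathbf f = \partial_t^2\J_1[v]$ and
$$
  k(x) = \frac{1}{8\pi\abs{x}}\left( I + \frac{x\otimes x}{\abs{x}^2} \right).
$$
The kernel $k$ is even, and $\int\mathbf f\,dx = 0$ because the momentum $\int\J_1[v]\,dx$ is conserved. Hence at each fixed time,
$$
  \mathbf h(x+z) + \mathbf h(x-z) = \int\bigl( k(z+y) + k(z-y) - 2k(z) \bigr)\mathbf f(x-y)\,dy .
$$
This is $O(\angles{x}^3\angles{z}^{-3})$. Indeed, $\mathbf h$ is bounded, so we may assume $\abs{z} \ge 1$. For $\abs{y} \le \abs{z}/2$ the second difference of $k$ is $O(\abs{y}^2\abs{z}^{-3})$. For $\abs{y}>\abs{z}/2$ we insert the factor $(2\abs{y}/\abs{z})^3$ and use the decay of $\mathbf f$. Symmetrizing \eqref{Kirchhoff} in $z$ now proves \eqref{Darwin}. Conservation of momentum also gives $\partial_t\ba = O(\angles{x}^{-2})$, so the data of $\bar\A$ lie in $\dot H^1\times L^2$.

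Finally set $\Psi = e^{i\Theta[\bar J]}\Psi_C$, which belongs to $\mathcal X_T$. We apply \eqref{Conjugation} to $\bar J$. The potential $\A$ appearing there is $\bar\A$ plus a free wave. By \eqref{LocalEnergy} and the hypothesis on the data, the product of this free wave with $\Psi_C$ is $O(\varepsilon^3)$ in $L^2(S_T)$. Moreover, $V[J[\Psi]] = V[\bar J] + O(\varepsilon^4)$ in $L^\infty$. Together with \eqref{UpperLower} and \eqref{Darwin}, this gives
$$
  \norm{\mathcal E[\Psi]}_{L_t^1L_x^2(S_T)} = O(\varepsilon^3).
$$
Since $\Psi = O_{\Sch}(1)$, the quantities $N$ and $M$ are bounded. Theorem \ref{StabilityThm} yields
$$
  \norm{\psi\eps - \Psi}^2 + q\eps = O(\varepsilon^6)
$$
uniformly on $[0,T]$. It follows that $\norm{J\eps - \bar J}_{\mathcal M} = O(\varepsilon^3)$, which proves the statement about the current. By \eqref{ThetaBound},
$$
  \norm{\psi_C\eps - \Psi_C} \le \norm{\psi\eps - \Psi} + \norm{\Theta[J\eps - \bar J]\,\Psi_C} = O(\varepsilon^3).
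$$
This is \eqref{PauliConv}, and the proof of Theorem \ref{PauliThm} is complete.

\end{document}
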